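\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\row}{row}

\begin{document}
\title{Polynomials that vanish to arbitrarily high order\\ on most of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $d(n,k)$ be the least degree of a real polynomial in $n$ variables that is non-zero at the origin and vanishes with multiplicity at least $k$ at all other points of $\{0,1\}^n$. Sauermann and Wigderson proved that $d(n,k)=n+2k-3$ if $n$ is large with respect to $k\geq 2$, and suggested studying the opposite range. We show that $d(n,k)=n+(2-\eps_n)k-O(\min\{n,1+\log_n k\})$ for all $n,k\geq 2$, where $\eps_n$ depends only on $n$ and equals $1/n!$ up to a factor exponential in $n$. In particular, degrees below $2k$ first become possible when $k$ is roughly $n!$, although counting parameters suggests an exponential threshold. The lower bounds on the degree are elementary, while the matching construction uses plurisubharmonic functions.
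\end{abstract}

\section{Introduction}

A well-known theorem of Alon and F\"uredi \cite{AF} says that a polynomial vanishing at all vertices of $\{0,1\}^n$ but one has degree at least $n$. This paper is about the version of this theorem with multiplicities. Let $d(n,k)$ denote the least degree of a polynomial $P\in\RR[x_1,\dots,x_n]$ with $P(0,\dots,0)\neq 0$ that has a zero of multiplicity at least $k$ at every other point of $\{0,1\}^n$. After earlier bounds by Ball and Serra \cite{BS} and by Clifton and Huang \cite{CH}, this quantity was determined in high dimensions.

\begin{theorem}[see \cite{SW,HWW}]\label{thm-known}
If $k\geq 2$ and $n\geq k-1$, then $d(n,k)=n+2k-3$.
\end{theorem}

Sauermann and Wigderson \cite{SW} proved this for $n\geq 2k-3$. The range $n\geq k-1$ is due to Huang, Wang and Wang \cite{HWW}, who also treated the grids $\{0,\dots,m\}^n$. In the same range, Menezes \cite{Men} found the answer over every field. Some restriction on $n$ is needed, since $d(1,k)=k$. This leaves the following problem, raised in \cite[Section 4.1]{SW} for fixed $n$ and discussed again in \cite{Men}.

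\begin{problem}\label{problem}
How does $d(n,k)$ behave when $k$ is allowed to be large with respect to $n$?
\end{problem}

Multiplying polynomials shows that $d(n,k)$ is subadditive in $k$. We can therefore define $\eps_n$ by
\begin{equation}\label{eq-eps}
2-\eps_n=\lim_{k\to\infty}\frac{d(n,k)}{k}=\inf_{k\geq 1}\frac{d(n,k)}{k}.
\end{equation}
The construction in \cite{SW} works in every dimension and gives $\eps_n\geq 0$, and the multiplicity Schwartz--Zippel lemma \cite{DKSS} gives $\eps_n\leq 2^{1-n}$. Products of linear polynomials need degree $(1+\frac12+\dots+\frac1n+o(1))k$ by \cite{CH}, so they are of no help for $n\geq 4$. Comparing the number of coefficients with the number of vanishing conditions suggests that $\eps_n$ should be at least $2-(2^n-1)^{1/n}\geq 2^{1-n}/n$. Our main result shows that this is false, and that the true order is factorial.

\begin{theorem}\label{thm-eps}
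There is an absolute constant $C$ such that for all $n\geq 2$,
\[\frac{C^{-n}}{n!}\leq \eps_n\leq \frac{4^n}{n!}.\]
\end{theorem}

Although $\eps_n$ is defined as a limit, it determines $d(n,k)$ for every $k$ up to a small additive error.

\begin{theorem}\label{thm-all}
There is an absolute constant $C$ such that for all $n\geq 2$ and $k\geq 2$,
\[n+(2-\eps_n)k-C\min\{n,\,1+\log_n k\}\leq d(n,k)\leq n+(2-\eps_n)(k-1).\]
\end{theorem}

Thus the formula in Theorem \ref{thm-known} stays nearly correct far beyond $k=n+1$. The next statement is immediate from (\ref{eq-eps}) and the two theorems.

\begin{corollary}
Let $n\geq 2$. For $2\leq k\leq n!/4^n$ we have $d(n,k)=n+2k-O(1+\log_n k)$. Furthermore, the least $k$ with $d(n,k)<2k$ lies between $n!/4^n$ and $C^n n!$ for an absolute constant $C$.
\end{corollary}

In dimension three, our method gives the exact answer. Note that $\frac95<1+\frac12+\frac13$, so here general polynomials already do better than products of linear ones.

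\begin{theorem}\label{thm-three}
For all $k\geq 2$, we have $d(3,k)=\lceil 9k/5\rceil$.
\end{theorem}

The upper bound on $\eps_n$ has a short proof. A polynomial of degree less than $2k$ must have certain linear factors, and identifying variables in pairs makes these factors pile up. Most of our work goes into the lower bound on $\eps_n$. Following Bombieri \cite{Bom} and Skoda \cite{Sko}, we use H\"ormander's $L^2$ estimates to turn a plurisubharmonic function into polynomials. We build this function by gluing solutions of Pad\'e-type approximation problems on subsets of the variables.

\textit{Notation.} We write $[N]=\{1,\dots,N\}$, $\one=(1,\dots,1)$ and $x^I=\prod_{i\in I}x_i$. The letter $C$ denotes absolute constants, which may change from line to line. We abbreviate ``plurisubharmonic'' to ``psh''.

\section{Proof of Theorems \ref{thm-eps}, \ref{thm-all} and \ref{thm-three}}\label{sect-proofs}

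This section contains the proofs of all three theorems, except that Proposition \ref{propo-key} is deferred to Section \ref{sect-key}.

After an affine change of coordinates, the cube is $\{\pm1\}^n$ and the exceptional vertex is $\one$. Allowing complex coefficients does not change $d(n,k)$, since we can normalize $P(\one)=1$ and take real parts of the coefficients. It will also be useful to homogenize. Call a homogeneous polynomial $P\in\CC[x_1,\dots,x_N]$ \emph{$k$-admissible} if $P(\one)\neq0$ and $P$ has a zero of multiplicity at least $k$ at every non-constant vector in $\{\pm1\}^N$. The least degree of such a polynomial is $d(N-1,k)$. The \emph{deficit} of $P$ is $2k-\deg P$.

\begin{claim}\label{claim-factor}
A $k$-admissible polynomial of deficit $s>0$ is divisible by $(x_i+x_j)^s$ for all $i\neq j$.
\end{claim}
\begin{proof}
Say $(i,j)=(1,2)$, and write the polynomial as $P=(x_1+x_2)^mQ$ with $m$ maximal. If $N=2$, then $\deg P\geq m\geq k$ and so $m\geq s$. If $N\geq3$, then $Q(1,-1,x_3,\dots,x_N)$ is a non-zero polynomial with multiplicity at least $k-m$ at all points of $\{\pm1\}^{N-2}$. By the multiplicity Schwartz--Zippel lemma \cite{DKSS}, these multiplicities add up to at most $2^{N-3}\deg Q$. Hence $\deg P-m\geq 2(k-m)$, that is, $m\geq s$.
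\end{proof}

Define $b_0=1$ and $b_r=1+rb_{r-1}$ for $r\geq 1$. Then $b_2=5$ and $b_r\geq r!$. The next claim is the source of the factorial.

\begin{claim}\label{claim-pairs}
Suppose that there is a $k$-admissible polynomial in $N$ variables with deficit $s>0$, and let $m\leq N/2$. Then there is a $k$-admissible polynomial in $N-m$ variables with deficit $b_ms$.
\end{claim}
\begin{proof}
Let $P$ be the given polynomial. For $I\su[m]$, obtain $P_I$ from $P$ by substituting $x_{2i-1}=x_{2i}=t_i$ for all $i\in I$. This is a $k$-admissible polynomial in $N-|I|$ variables with deficit $s$. We show by induction on $r=|I|$ that $P_I$ has a $k$-admissible factor of deficit $b_rs$. This is trivial for $r=0$.

Let $r\geq 1$ and $i\in I$. By induction and Claim \ref{claim-factor}, the polynomial $P_{I\sm\{i\}}$ is divisible by $(x_{2i-1}+x_{2i})^{b_{r-1}s}$. Hence $P_I$ is divisible by $t_i^{b_{r-1}s}$. As this holds for every $i\in I$, we can divide $P_I$ by $\prod_{i\in I}t_i^{b_{r-1}s}$. This monomial does not vanish at any vertex, so the quotient is $k$-admissible. Its deficit is $s+rb_{r-1}s=b_rs$.
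\end{proof}

\begin{corollary}\label{coro-lower}
For all $n,k\geq1$, we have $2k-d(n,k)\leq 4^nk/n!$.
\end{corollary}
\begin{proof}
This holds for $n=1$. For $n\geq2$, we may assume that $s=2k-d(n,k)>0$. Apply Claim \ref{claim-pairs} with $N=n+1$ and $m=\lceil n/2\rceil$. By induction on $n$,
\[s\leq\frac{4^{n-m}k}{m!\,(n-m)!}\leq 2^n\binom nm\frac{k}{n!}\leq \frac{4^nk}{n!}.\qedhere\]
\end{proof}

\begin{claim}\label{claim-monotone}
For all $n,k\geq 1$, we have $d(n+1,k)\geq d(n,k)+1$ and $d(n,k+1)\leq d(n,k)+2$.
\end{claim}
\begin{proof}
For the first inequality, pass from a polynomial $P$ attaining $d(n+1,k)$ to $P(x,1)-P(x,-1)$. For the second, let $P$ attain $d(n,k)$ and consider
\[2kP-\sum_{i=1}^n x_i(x_i^2-1)\,\partial_iP.\]
This polynomial is non-zero at $\one$. At any vertex $v$ we have $x_i(x_i^2-1)=2(x_i-v_i)+O((x_i-v_i)^2)$. So by Euler's identity, it has multiplicity at least $k+1$ at every vertex $v\neq\one$.
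\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
A $k$-admissible polynomial in two variables has deficit at most $k$. So Claim \ref{claim-pairs} with $N=4$ and $m=2$ gives $d(3,k)\geq 9k/5$.

Conversely, let $L_i=x_1+x_2+x_3+x_4-2x_i$, and consider
\[(L_1L_2L_3+L_1L_2L_4+L_1L_3L_4+L_2L_3L_4)\cdot\prod_{1\leq i<j\leq4}(x_i+x_j).\]
This symmetric polynomial is non-zero at $\one$. Its multiplicity is at least $2+3$ at $(-1,1,1,1)$ and at least $1+4$ at $(-1,-1,1,1)$. Hence $d(3,5)\leq9$. Subadditivity and Claim \ref{claim-monotone} give $d(3,5m+r)\leq9m+2r=\lceil9(5m+r)/5\rceil$ for $m\geq1$ and $0\leq r\leq4$. The cases $k=2,3,4$ are covered by Theorem \ref{thm-known}.
\end{proof}

For the error term in Theorem \ref{thm-all}, we need one more lower bound.

\begin{claim}\label{claim-binomial}
If $0\leq r\leq n$ and $d(n,k)\leq n+2k-3-r$, then $k>\binom nr$.
\end{claim}
\begin{proof}
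Consider the power series $y_i=\sqrt{1+i\zeta}\in\CC[[\zeta]]$ with constant term $1$, for $i=1,\dots,n$. Continuing analytically around $\zeta=-1/i$ changes the sign of $y_i$ only, so the products $y^I$ are linearly independent.

Let $k'\geq k$ and let $P$ attain $d(n,k')$. By Claim \ref{claim-monotone}, $\deg P\leq n+2k'-3-r$. For $|I|=r$, consider
\[\sum_{v\in\{\pm1\}^n}\frac{(x^IP)(v_1y_1,\dots,v_ny_n)}{v_1y_1\dotsm v_ny_n}.\]
Only the monomials of $x^IP$ in which all exponents are odd contribute, so this is a polynomial in $\zeta$ of degree less than $k'-1$. The summands with $v\neq\one$ are divisible by $\zeta^{k'}$. Hence the coefficient of $\zeta^{k'-1}$ in $y^I\cdot P(y)/(y_1\dotsm y_n)$ is zero. Since $P(\one)\neq0$, no linear combination of the $y^I$ with $|I|=r$ has order exactly $k'-1$ at $\zeta=0$. As $k'\geq k$ was arbitrary, all non-zero combinations have order at most $k-2$. Thus $\binom nr\leq k-1$.
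\end{proof}

We now turn to upper bounds on the degree. We use the following form of H\"ormander's theorem \cite[Theorem 4.2.6]{Hor}. Let $\varphi$ be psh on $\CC^n$, let $a>0$, and let $g$ be a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form with $\int|g|^2e^{-\varphi}<\infty$. Then $\bar\partial f=g$ has a solution with
\begin{equation}\label{eq-hormander}
\int_{\CC^n}|f|^2e^{-\varphi}(1+|x|^2)^{-a}<\infty.
\end{equation}

Call a psh function $u$ on $\CC^n$ a \emph{potential of degree $\delta$} if
\begin{itemize}
\item $u(x)-\delta\log(1+|x|)$ is bounded above on $\CC^n$,
\item $u(x)-\log|x-v|$ is bounded above near each $v\in\{\pm1\}^n\sm\{\one\}$, and
\item $u$ is locally bounded on a punctured neighborhood of $\one$.
\end{itemize}

\begin{claim}\label{claim-potential}
If there is a potential of degree $\delta$ on $\CC^n$, then $d(n,k)\leq n+\delta(k-1)$ for all $k\geq2$.
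\end{claim}
\begin{proof}
Let $u$ be the potential and put $\varphi=2(k-1)u+2n\log\max_i|x_i^2-1|$. Let $\chi$ be a smooth function that is supported in a small ball around $\one$ and equals $1$ near $\one$. Then $\varphi$ is bounded on the support of $g=\bar\partial\chi$, so we obtain $f$ as in (\ref{eq-hormander}). The function $P=\chi-f$ is entire.

Near $\one$, the function $f$ is holomorphic and $|f|^2|x-\one|^{-2n}$ is integrable. So $f(\one)=0$ and $P(\one)=1$. Near any other vertex $v$, the function $|P|^2|x-v|^{-2(n+k-1)}$ is integrable, so $P$ has multiplicity at least $k$ at $v$. Finally, $|P|^2|x|^{-2\delta(k-1)-4n-2a}$ is integrable near infinity. Hence $P$ is a polynomial of degree less than $n+\delta(k-1)+a$. Now take $a$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
If $P$ attains $d(n,k')$, then $\frac1{k'}\log|P|$ is a potential of degree $d(n,k')/k'$. Applying Claim \ref{claim-potential} and letting $k'\to\infty$ gives the upper bound.

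For the lower bound, let $\Delta=n+(2-\eps_n)k-d(n,k)$. By (\ref{eq-eps}) we have $\Delta\leq n$. So it suffices to show that $\Delta\leq C(1+\log_nk)$, and we may assume that $n\geq144$. Let $r=\min\{n-2,\,n+2k-3-d(n,k)\}$. Since $\eps_n\geq0$, we have $\Delta\leq r+3$, and we may assume that $r\geq1$. Claim \ref{claim-binomial} gives $k\geq(n/r)^r$. Claim \ref{claim-monotone} gives $d(r+2,k)\leq d(n,k)-(n-r-2)\leq2k-1$, so by Corollary \ref{coro-lower},
\[k\geq\frac{(r+2)!}{4^{r+2}}\geq\frac1{16}\Big(\frac r{12}\Big)^r.\]
Multiplying the two bounds yields $16k^2\geq(n/12)^r\geq n^{r/2}$. Hence $r\leq2+4\log_nk$.
\end{proof}

The remaining ingredient is a potential of degree less than $2$.

\begin{proposition}\label{propo-key}
For every $n\geq2$, there is a potential of degree at most $2-(Cn)^{-n}$ on $\CC^n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-eps}]
The upper bound follows from Corollary \ref{coro-lower}. Proposition \ref{propo-key} and Claim \ref{claim-potential} give $\eps_n\geq(Cn)^{-n}\geq(eC)^{-n}/n!$.
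\end{proof}

\section{Proof of Proposition \ref{propo-key}}\label{sect-key}

Our potential will locally be a maximum of finitely many psh functions. Each of them has the required singularity at only some of the vertices. We arrange that on a shell around each vertex $v\neq\one$, the maximum is attained by a function that has the required singularity at $v$. Inside the shell, the other functions can then be discarded, as in the usual gluing construction for psh functions. We work with the negatives of these functions, which we call costs.

Let $N=n+1\geq3$, and let $\tau$ be sufficiently large with respect to $N$. In this section, the constants in $O(\cdot)$ depend only on $N$. In particular, they do not depend on $\tau$. For $x\in\CC^N$, put
\[s(x)=\Big(e^\tau\max_{i,l}|x_i^2-x_l^2|\Big)^{1/2},\qquad \Sigma=\{x\in\CC^N:s(x)=1\}.\]
Consider continuous functions $c:\Sigma\to(-\infty,\infty]$ that are invariant under multiplying $x$ by scalars of modulus $1$. We say that $c$ has \emph{weight at most $w$} if $w\log s(x)-c(x/s(x))$ is psh on $\{s\neq0\}$. Since $\log s$ is psh, this property persists when $w$ is increased. If $f\neq0$ is a homogeneous polynomial, then $-\log|f|$ has weight at most $\deg f$. Weights add under sums and scale under positive multiples, and a minimum of finitely many functions of weight at most $w$ has weight at most $w$.

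For $x\in\Sigma$ and $i\neq l$, define
\[a_i=x_1^2-x_i^2,\qquad \ell_{il}=-\log|a_i-a_l|,\qquad \nu_{il}=-\log|x_i+x_l|.\]
Then $|a_i|\leq1$ and $\ell_{il}\geq\tau$. We call $\ell_{il}$ the \emph{depth} of the pair $\{i,l\}$. If $|x_1|>10$, there is a unique \emph{sign vector} $v\in\{\pm1\}^N$ with $x_i=v_ix_1\sqrt{1-a_i/x_1^2}$ for all $i$ (using the principal square root). It is locally constant in $x$. For $S\su[N]$ with $|S|=m\geq2$ and for $2\leq j\leq m$, let
\[\alpha_j(S)=\min_{J\su S,\ |J|=j}\ \max_{\{i,l\}\su J}\ell_{il},\qquad \beta(S)=\sum_{j=2}^m2^{m-j}\alpha_j(S).\]
Here and below, pairs consist of two distinct elements. The following lemma supplies our building blocks, and is proved in Subsection \ref{subsect-blocks}.

\begin{lemma}\label{lemma-blocks}
There is an absolute constant $C_0\geq2$ such that for every $S\su[N]$ with $m=|S|\geq2$, there are functions $\psi_S\geq0$ and $q_S$ on $\Sigma$ of weight at most $C_0^m$ with the following properties.
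\begin{itemize}
\item[(a)] If $|x_1|>10$ and the sign vector is not constant on $S$, then $q_S\geq2\log|x_1|-O(1)$.
\item[(b)] If $10<|x_1|<20$ and all depths are finite, then $\psi_S\leq q_S\leq\psi_S+C_0\beta(S)$ and $q_S\leq C_0^m\beta(S)$.
\end{itemize}
\end{lemma}

Let us now define the costs. Put $K=300C_0^2$ and $w_j=(12K^2N)^{N-j}$ for $1\leq j\leq N$. For $S\su R\su[N]$, let $D(R)$ be the sum of the depths of all pairs in $R$. Let $B(R,S)$ be the sum of the depths of those pairs in $R$ that are not contained in $S$. For $|R|=j\geq1$, let
\[\sigma(R)=\min\sum_{i=1}^j(KN)^{j-i}D(R_i),\]
where the minimum is over all chains $R_1\su\dots\su R_j=R$ with $|R_i|=i$. Put $\sigma_j=\min_{|R|=j}\sigma(R)$ and $\Theta_j=w_j\sigma_j$, and note that $\sigma_1=0$. Furthermore, let $\Pi=\sum_{i<l}\nu_{il}$ and
\[\phi_j=\min_{|R|=j}\bigg(D(R)+\sum_{l\notin R}\min_{r\in R}\Big(\nu_{rl}+\sum_{i\in R\sm\{r\}}\ell_{il}\Big)\bigg),\qquad \chi_j=w_j\Big(\frac{\phi_j}N+\frac{\Pi}{N^2}\Big).\]
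Roughly speaking, if the points $a_i$ form $j$ tight clusters, then $\chi_j$ detects whether some cluster contains both signs.

A \emph{piece of level $j\geq2$} is a triple $\gamma=(h,R,S)$ with $1\leq h<j$, $S\su R\su[N]$, $|R|=j$ and $2\leq|S|\leq2t$. Here and below, $t$ denotes $j-h$. The \emph{penalty} of this piece is
\[\pen(\gamma)=K^tw_j\big(\sigma(R)+(KN)^{t-1}B(R,S)\big).\]
Set $E_1=F_1=0$, and for $j\geq2$ define recursively
\[E_j=\min_{\gamma=(h,R,S)\text{ of level }j}\big(F_h+\pen(\gamma)+w_j\psi_S\big),\qquad F_j=E_j+(3C_0+4)\Theta_j.\]
These functions are non-negative. The \emph{cost} of $\gamma=(h,R,S)$ is
\[c_\gamma=F_h+\pen(\gamma)+w_jq_S+\chi_j.\]
We add a single piece of level $1$, whose cost is $\chi_1$. A piece is \emph{good} for $v\in\{\pm1\}^N$ if it has the form $(h,R,S)$ and $v$ is not constant on $S$. The next lemma is proved in Subsection \ref{subsect-good}.

\begin{lemma}\label{lemma-good}
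Let $x\in\Sigma$ satisfy $10<|x_1|<20$. Suppose that all depths are finite and that the sign vector $v$ is not constant. Then every piece of minimum cost at $x$ is good for $v$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propo-key}]
We first bound the weights. The functions $D(R)$ and $B(R,S)$ have weight at most $N^2$, so $\sigma(R)$ has weight at most $2N^2(KN)^{j-1}$. For a piece of level $j\geq2$, it follows that $\pen(\gamma)$ and $(3C_0+4)\Theta_j$ have weights at most $3N^2w_1$ and $2N^2w_1$. Also, $w_j\psi_S$ and $w_jq_S$ have weight at most $w_1$, and every $\chi_j$ has weight at most $4Nw_1$. By induction, $F_j$ has weight at most $6(j-1)N^2w_1$. So all costs have weight at most
\[W=6N^3w_1\leq(Cn)^n.\]

Let $\Sigma'\su\Sigma$ be the open set where $|x_1|>10$ and the sign vector is not constant. On $\Sigma'$, let $c$ be the least cost of a piece that is good for the sign vector (the piece $(1,[N],[N])$ always is). On the open set $\Sigma\sm\{x\in\Sigma':|x_1|\geq20\}$, let $c$ be the least cost of any piece. By Lemma \ref{lemma-good}, the two definitions agree on a dense subset of the overlap, and hence by continuity on all of it. Being psh is a local property, so
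\[U(x)=W\log s(x)-c(x/s(x))\]
is psh on $\{s\neq0\}$. The set $\{s=0\}$ is a finite union of lines and thus has codimension at least $2$. So $U$ extends to a psh function on $\CC^N$ by \cite{GR}. In particular, $U$ is bounded above on the unit sphere, and by homogeneity $U(x)-W\log|x|$ is bounded above.

Now restrict $U$ to the hyperplane $x_1=1$, which we identify with $\CC^n$. As $x$ approaches a vertex $v$ in this hyperplane, $s(x)$ is comparable to $|x-v|^{1/2}$, and $x/s(x)$ has first coordinate $1/s(x)$ and sign vector $v$. If $v=\one$, then $c\leq\chi_1\leq0$ at $x/s(x)$. So $U\geq W\log s$ on a punctured neighborhood of $\one$.

On $\Sigma'$ we have $\nu_{il}\geq-\log|x_1|-O(1)$, and hence $\chi_j\geq-\frac32w_j\log|x_1|-O(1)$. Together with Lemma \ref{lemma-blocks}(a), this gives $c\geq\frac12\log|x_1|-O(1)$ on $\Sigma'$. Therefore, near a vertex $v\neq\one$ we have $U\leq(W+\frac12)\log s+O(1)$, so $U-\frac{2W+1}4\log|x-v|$ is bounded above. We conclude that $4U/(2W+1)$ is a potential of degree $2-2/(2W+1)$.
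\end{proof}

\subsection{Proof of Lemma \ref{lemma-blocks}}\label{subsect-blocks}

We need a special case of Cartwright's theorem on multivalent functions \cite{Car} (see also \cite[Chapter 2]{Hay}). Since the dependence on $p$ matters to us, we recall the standard length--area proof. Call a holomorphic function \emph{$p$-valent} if it is constant or takes every value at most $p$ times, counted with multiplicity.

\begin{claim}\label{claim-cartwright}
Let $p\geq1$ and let $H=\sum_rH_r\zeta^r$ be $p$-valent on the unit disc. Then
\[\max_{|\zeta|\leq1/2}|H|\leq e^{Cp}\max_{r\leq p}|H_r|\leq 8^pe^{Cp}\max_{|\zeta|\leq1/8}|H|.\]
\end{claim}
\begin{proof}
The second inequality is Cauchy's estimate. For the first, assume that $H$ is not constant. Let $\mu=(p+1)\max_{r\leq p}|H_r|>0$, and suppose that $\max_{|\zeta|\leq1/2}|H|=\mu e^\Delta$ with $\Delta>0$. Consider a circle around $0$ with radius in $(1/2,1)$. By the maximum principle, it contains a point with $|H|\geq\mu e^\Delta$. It also contains a point with $|H|\leq\mu$. Otherwise, by Rouch\'e's theorem, $H$ would have as many zeroes inside the circle as $\sum_{r>p}H_r\zeta^r$, which has more than $p$.

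So the integral of $|H'/H|$ over the part of the circle lying in $\Omega=\{\mu<|H|<\mu e^\Delta\}$ is at least $\Delta$. The Cauchy--Schwarz inequality and the change of variables $w=H(\zeta)$ give
\[\frac{\Delta^2}{4\pi}\leq\iint_\Omega\Big|\frac{H'}H\Big|^2\leq p\iint_{\mu<|w|<\mu e^\Delta}\frac1{|w|^2}=2\pi p\Delta.\]
Hence $\Delta\leq8\pi^2p$.
\end{proof}

Fix $S$ with $|S|=m$, write $\beta=\beta(S)$, and put $b=3m$ and $p=2^{m-1}b$. In this subsection, $I$ always denotes a subset of $S$ of even size. For $|z|>1$, let
\[y_I(z)=z^{|I|/2}\prod_{i\in I}\sqrt{1-a_i/z}.\]

\begin{claim}\label{claim-harnack}
Suppose that the $a_i$ are distinct. Let $f=\sum_If_Iy_I$, where the $f_I$ are polynomials in $z$ with $\deg f_I+|I|/2\leq b$. Let $\|f\|$ be the largest modulus of a coefficient of any $f_I$. Then one of the coefficients of $z^b,z^{b-1},\dots,z^{b-p}$ in the Laurent expansion of $f$ has modulus at least $e^{-Cm\beta}\|f\|$.
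\end{claim}
\begin{proof}
Assume that $\|f\|>0$. Let $\Gamma=\{\pm1\}^S/\{\pm\one\}$, and put $f^v=\sum_Iv^If_Iy_I$ for $v\in\Gamma$. These functions can be continued analytically along any path avoiding the points $a_i$ with $i\in S$. A loop based at $z=10$ that winds $n_i$ times around $a_i$ turns $f^v$ into $f^{gv}$, where $g=((-1)^{n_i})_{i\in S}$. Since $f_Iy_I$ is the average of $v^If^v$ over $\Gamma$, some $f^v$ is non-zero, and hence all of them are.

Let $\rho(z)=\min_{i\in S}|z-a_i|$, and write $|H|_z$ for the maximum of $|H|$ on the disc of radius $\rho(z)/8$ around $z$. Our main task is to show that the numbers $\theta(v)=\log|f^v|_{10}$ differ from each other by at most $Cm\beta$.

Let $G$ be a subgroup of $\Gamma$, and put $H^v=\prod_{g\in G}f^{gv}$. For $w\in\CC$, the product $\prod_{v\in\Gamma/G}(H^v-w)$ is single-valued and locally bounded, and grows at most like $|z|^p$. So it is a polynomial of degree at most $p$, and it is non-zero unless the $H^v$ are constant. Hence every branch of $H^v$ is $p$-valent on every disc avoiding the $a_i$. If $|z'-z|\leq\rho(z)/4$, then the disc defining $|H^v|_{z'}$ lies within distance $\rho(z)/2$ of $z$. So Claim \ref{claim-cartwright} gives $|H^v|_{z'}\leq e^{Cp}|H^v|_z$. Consequently, along any path, $\log|H^v|_z$ changes by at most $Cp(1+\int|dz|/\rho)$.

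Next, we have $\log|H^v|_{10}=\sum_{g\in G}\theta(gv)+O(1)$. Indeed, rescale the disc of radius $\rho(10)$ around $10$ to the unit disc. Then each $f^v/|f^v|_{10}$ is bounded by $e^{Cp}$ on $|\zeta|<1/2$ and has maximum modulus $1$ on $|\zeta|\leq1/8$. By Montel's theorem, the functions with these two properties form a compact family. So the maximum modulus on $|\zeta|\leq 1/8$ of a product of $|G|$ of them is bounded away from zero. We have shown that a loop with monodromy $g'\in\Gamma$ yields
\begin{equation}\label{eq-loop}
\bigg|\sum_{g\in G}\theta(gv)-\sum_{g\in G}\theta(gg'v)\bigg|\leq Cp\int\frac{|dz|}{\rho}+O(1).
\end{equation}

We now construct suitable loops. Fix $2\leq j\leq m$ and let $\delta=e^{-\alpha_j(S)}$. Choose $J\su S$ of size $j$ such that the points $a_i$ with $i\in J$ have mutual distances at least $\delta$. For $i\in J$, choose a circle around $a_i$ with radius in $[\delta/4,\delta/2]$ on which $\rho\geq\delta/(10m)$. Also choose a ray from $a_i$ that makes an angle of at least $1/m$ with the direction to every other $a_l$. Our loop follows $|z|=10$ to the ray, follows the ray to the small circle, goes around it once, and returns the same way.

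At distance $r$ from $a_i$ on the ray, we always have $\rho\geq r\sin(1/m)$. Moreover, $\rho\geq r/2$ unless $\frac23|a_l-a_i|\leq r\leq2|a_l-a_i|$ for some $l$. So this loop has $\int|dz|/\rho\leq4\alpha_j(S)+O(1)$. Its monodromy changes the sign of $i$ and of no other element of $J$. Hence the monodromies of these $j$ loops generate a subgroup of $\Gamma$ of order at least $2^{j-1}$.

We can therefore find subgroups $G_1\su\dots\su G_m=\Gamma$ with $|G_j|=2^{j-1}$, where $G_j$ is generated by $G_{j-1}$ and the monodromy of one of the loops constructed for $j$. Apply (\ref{eq-loop}) with $G=G_{j-1}$, and recall that $\alpha_j(S)\geq\tau$ is large. We see that the averages of $\theta$ over $vG_{j-1}$ and over $vG_j$ differ by at most $Cp2^{-j}\alpha_j(S)\leq Cm2^{m-j}\alpha_j(S)$. Summing over $j$, every $\theta(v)$ is within $Cm\beta$ of the average over $\Gamma$, as desired.

Since $f_Iy_I$ is the average of $v^If^v$, we now get $\|f\|\leq O(1)\max_v|f^v|_{10}\leq e^{Cm\beta}|f|_{10}$. Finally, $\prod_{v\in\Gamma}(\zeta^bf^v(1/\zeta)-w)$ is a polynomial in $\zeta$ of degree at most $p$ for every $w$. As before, it follows that $\zeta^bf(1/\zeta)$ is $p$-valent on the unit disc. By Claim \ref{claim-cartwright}, $|f|_{10}$ is at most $O(1)$ times the largest modulus of the $p+1$ coefficients in question.
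\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma-blocks}]
Let $A(z)=\prod_{i\in S}(z-a_i)$ and $y_I^*=A/y_I=y_I\prod_{i\in S\sm I}(z-a_i)$. For a Laurent series $Y$ at $z=\infty$, let $[Y]_+$ be its polynomial part and let $[Y]_-=Y-[Y]_+$. Let $\row(Y)\in\CC^{p+1}$ list the coefficients of $z^{-1},\dots,z^{-p-1}$ in $Y$. Let $M$ be the matrix with rows $\row(z^ry_I^*)$ for $I\neq\emptyset$ and $0\leq r<2m$. Obtain $\widehat M$ from $M$ by appending the row
\[\row\bigg(\sum_I\frac{x^Iy_I^*}{z-x_1^2}\bigg)=\bigg(\sum_Ix^I\cdot[z^jy_I^*]_+(x_1^2)\bigg)_{0\leq j\leq p}.\]
The matrix $\widehat M$ has at most $m2^m<p$ rows. Its entries are homogeneous polynomials in $x$. In column $j$, the degree is $2m-|I|+2r+2j+2$ in the row indexed by $(I,r)$, and $2m+2j$ in the last row. So all minors are homogeneous of degree at most $C^m$.

Let $V$ and $\widehat V$ be the largest moduli of the maximal minors of $M$ and $\widehat M$. We will take
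\[\psi_S=-\frac1m\log V+\kappa_1,\qquad q_S=-\frac1m\log\widehat V+\kappa_2\]
for constants $\kappa_1,\kappa_2$ depending only on $N$. These functions have weight at most $C^m$. As $V=O(1)$, we can choose $\kappa_1$ so that $\psi_S\geq0$.

For (a), expand a maximal minor of $\widehat M$ along the last row. The result is $\sum_Ix^I\cdot[gy_I^*]_+(x_1^2)$ for a polynomial $g$ of degree at most $p$, whose coefficient vector is of size $O(1)$ and lies in the kernel of $M$. The kernel condition gives $[gy_I^*]_-=O(|z|^{-2m-1})$ for $|z|\geq100$ (for $I=\emptyset$, this part is zero anyway). If the sign vector $v$ is not constant on $S$, then
\[\sum_Ix^Iy_I^*(x_1^2)=A(x_1^2)\sum_Iv^I=0.\]
So the minor equals $-\sum_Ix^I\cdot[gy_I^*]_-(x_1^2)=O(|x_1|^{-2m})$, which proves (a).

For (b), consider a linear combination of the rows of $\widehat M$ whose largest coefficient has modulus $1$. It equals $\row(Y)$ for
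\[Y=\sum_I\Big(\omega_I+\frac{\omega x^I}{z-x_1^2}\Big)y_I^*,\]
where $\omega\in\CC$, the $\omega_I$ are polynomials of degree less than $2m$, and $\omega_\emptyset=0$. The function $f=(z-x_1^2)[Y]_-$ has the form required in Claim \ref{claim-harnack}, with $f_\emptyset=\omega A-(z-x_1^2)[Y]_+$ and
\[f_I=\big((z-x_1^2)\omega_I+\omega x^I\big)\prod_{i\in S\sm I}(z-a_i)\qquad\text{for }I\neq\emptyset.\]
We can recover $\omega_I$ and $\omega x^I$ from $f_I$ by dividing by monic polynomials with bounded coefficients. As $|x^I|\geq1$, this shows that $1/\|f\|=O(1)$. The coefficients of $z^b,\dots,z^{b-p}$ in $f$ are $O(|\row(Y)|)$. So Claim \ref{claim-harnack} gives $|\row(Y)|\geq e^{-Cm\beta}$, where we use $\beta\geq\tau$ to absorb constants.

Thus the distance from each row of $\widehat M$ to the span of the preceding rows lies between $e^{-Cm\beta}$ and $O(1)$. By the Cauchy--Binet formula, $V$ and $\widehat V$ are the products of these distances over the rows of $M$ and of $\widehat M$, up to bounded factors. Hence
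\[e^{-Cm\beta}\leq\widehat V/V\leq O(1)\qquad\text{and}\qquad\widehat V\geq e^{-Cm^22^m\beta}.\]
This gives (b) for a suitable $\kappa_2$ and a sufficiently large absolute constant $C_0$.
\end{proof}

\subsection{Proof of Lemma \ref{lemma-good}}\label{subsect-good}

Fix $x$ and $v$ as in the lemma. We begin by simplifying the data. Replace $\ell_{il}$ by the largest number $r$ such that $i$ and $l$ are joined by a path of pairs of depth at least $r$. By the triangle inequality, this increases $\ell_{il}$ by at most $\log N$. With the convention $\ell_{ii}=\infty$, the new depths satisfy
\begin{equation}\label{eq-ultra}
\ell_{il}\geq\min\{\ell_{ir},\ell_{rl}\}\qquad\text{for all }i,l,r\in[N].
\end{equation}
Next, replace $\nu_{il}$ by $\ell_{il}$ if $v_i\neq v_l$, and by $0$ otherwise. Since $10<|x_1|<20$, this changes $\nu_{il}$ by $O(1)$. We keep the numbers $\psi_S$ and $q_S$, and recompute everything else from the new data. Lemma \ref{lemma-blocks}(b) remains valid, all terms in all costs are now non-negative, and each cost has changed by $O(1)$. As $\tau$ is large, it suffices to prove the following for the new costs: \emph{every piece whose cost exceeds the minimum by less than $\tau$ is good for $v$.}

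Let $\lambda$ be the largest depth of a pair with opposite signs, and write $\alpha_j=\alpha_j([N])$, so that $\tau\leq\alpha_2\leq\dots\leq\alpha_N$. For $j<N$, the relation $\ell_{il}\geq\alpha_{j+1}$ is an equivalence relation by (\ref{eq-ultra}). We call its classes \emph{$j$-clusters}. By the definition of $\alpha_{j+1}$, there are at most $j$ of them. So a set $R$ with $|R|=j$ and $D(R)<\alpha_{j+1}$ contains exactly one element of each $j$-cluster.

Note also that $\lambda$ is one of the $\alpha_j$. Indeed, if the relation $\ell_{il}>\lambda$ has $j$ classes, then $\alpha_j\leq\lambda$. The relation $\ell_{il}\geq\lambda$ has fewer classes, so $\alpha_j\geq\lambda$.

For non-empty $R$ and $l\notin R$, choose $r\in R$ maximizing $\ell_{rl}$, and call it the \emph{partner} of $l$ in $R$. By (\ref{eq-ultra}), we have $\ell_{il}\leq\ell_{ir}$ for all $i\in R\sm\{r\}$, so
\begin{equation}\label{eq-partner}
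\sum_{i\in R\sm\{r\}}\ell_{il}\leq D(R).
\end{equation}

\begin{claim}\label{claim-basic}
The following hold whenever the indices are in range.
\begin{itemize}
\item[(a)] $\max\{KN\sigma_j,\alpha_{j+1}\}\leq\sigma_{j+1}\leq2KN\sigma_j+\alpha_{j+1}$. In particular, $\Theta_j\geq\sigma_j\geq\tau$ for $j\geq2$.
\item[(b)] $\chi_j\leq w_j(2\lambda+\sigma_j)$ and $\chi_{j+1}\leq\chi_j+\Theta_{j+1}-12K^2w_{j+1}\phi_j$.
\item[(c)] If $\lambda\geq\alpha_{j+1}$, then $\phi_j\geq\alpha_{j+1}$.
\item[(d)] Every piece $(h,R,S)$ satisfies $q_S\leq\psi_S+C_0\sigma(R)$ and $q_S\leq C_0^{2t}\sigma(R)$.
\item[(e)] If $\emptyset\neq R'\subsetneq R$, then there is a piece $(|R'|,R,S)$ with $B(R,S)\leq N\cdot D(R')$.
\end{itemize}
\end{claim}
\begin{proof}
The lower bound in (a) is clear. For the upper bound, let $R$ attain $\sigma_j$ and let $J$ attain $\alpha_{j+1}$. By (\ref{eq-ultra}), each $i\in R$ satisfies $\ell_{il}>\alpha_{j+1}$ for at most one $l\in J$. So some $l\in J$ has $\ell_{il}\leq\alpha_{j+1}$ for all $i\in R$. Then $l\notin R$, and (\ref{eq-partner}) gives $D(R\cup\{l\})\leq2\sigma_j+\alpha_{j+1}$. Appending $R\cup\{l\}$ to an optimal chain for $R$ proves (a).

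In the definition of $\phi_j$, take a set $R$ attaining $\sigma_j$, and let $r$ be the partner of $l$. By (\ref{eq-partner}), we get $\phi_j\leq\min\{N\lambda,\Pi\}+N\sigma_j$. Since $\Pi\leq N^2\lambda$, the first part of (b) follows. For the second part, the same bound gives $\chi_{j+1}\leq\Theta_{j+1}+2w_{j+1}\Pi/N\leq\Theta_{j+1}+w_j\Pi/N^2$.

For (c), it suffices to consider sets $R$ with $D(R)<\alpha_{j+1}$. Some $j$-cluster contains both signs. Let $i$ be its unique element in $R$, and let $l$ be an element of this cluster with $v_l\neq v_i$. Whichever $r\in R$ is chosen, $l$ contributes at least $\ell_{il}\geq\alpha_{j+1}$.

For (d), let $|S|=m$ and consider an optimal chain for $R$. We have $|S\cap R_{j-i}|\geq m-i$, and so $\alpha_{m-i}(S)\leq D(R_{j-i})$ for $0\leq i\leq m-2$. Hence $\beta(S)\leq\sigma(R)$, and Lemma \ref{lemma-blocks}(b) applies.

For (e), let $S$ consist of the $t$ elements of $R\sm R'$ and their partners in $R'$. Then $2\leq|S|\leq2t$, and (\ref{eq-partner}) gives $B(R,S)\leq(t+1)D(R')$.
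\end{proof}

Let $c_j$ be the least cost of a piece of level $j$. Given $h<j$, take a set $R$ attaining $\sigma_j$, and apply (e) to the set $R_h$ of an optimal chain. Using (d), the resulting piece satisfies $\pen(\gamma)+w_jq_S\leq3K^t\Theta_j$. Hence, for all $h<j$,
\begin{equation}\label{eq-compare}
E_j\leq F_h+3K^{j-h}\Theta_j,\qquad F_j\leq F_h+4K^{j-h}\Theta_j,\qquad c_j\leq F_h+3K^{j-h}\Theta_j+\chi_j.
\end{equation}
By the first inequality, a piece attaining $E_j$ has $\sigma(R)\leq3\sigma_j$, and thus $q_S\leq\psi_S+3C_0\sigma_j$. As $\psi_S\leq q_S$ always holds, we obtain
\begin{equation}\label{eq-sandwich}
E_j+\chi_j\leq c_j\leq F_j-4\Theta_j+\chi_j.
\end{equation}
This is also true for $j=1$. Let us call $j<N$ a \emph{break} if $\alpha_{j+1}\geq KN\sigma_j$. Note that $1$ is a break, and that $\sigma_{j+1}\leq3\alpha_{j+1}$ for every break $j$.

\begin{claim}\label{claim-levels}
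The following hold.
\begin{itemize}
\item[(a)] If $\lambda\leq\sigma_j$, then $c_j\leq F_j-\tau$.
\item[(b)] If $j<N$ is not a break, then $F_{j+1}\leq F_j$ and $c_{j+1}\leq c_j-\tau$.
\item[(c)] If $j$ is a break and $\lambda\geq\alpha_{j+1}$, then $c_{j+1}\leq c_j-\tau$.
\end{itemize}
\end{claim}
\begin{proof}
In (a), we have $\Theta_j\geq\tau$, and $\chi_j\leq3\Theta_j$ by Claim \ref{claim-basic}(b). Now use (\ref{eq-sandwich}).

In (b), we have $\sigma_{j+1}\leq3KN\sigma_j$, that is, $4K\Theta_{j+1}\leq\Theta_j$. Let $(h,R,S)$ attain $E_j$. By (\ref{eq-compare}),
\[F_{j+1}\leq F_h+4K^{t+1}\Theta_{j+1}\leq F_h+K^t\Theta_j\leq E_j\leq F_j.\]
Hence (\ref{eq-sandwich}) and Claim \ref{claim-basic}(b) give $c_{j+1}\leq E_j+\chi_j-3\Theta_{j+1}\leq c_j-\tau$.

In (c), put $\mu=w_{j+1}\alpha_{j+1}\geq\tau$. Since $j$ is a break, we have $\Theta_j\leq12K\mu$ and $\Theta_{j+1}\leq3\mu$. By (\ref{eq-compare}), (\ref{eq-sandwich}) and Claim \ref{claim-basic}(b) and (c),
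\[c_{j+1}\leq F_j+3K\Theta_{j+1}+\chi_{j+1}\leq c_j+\big(12K(3C_0+4)+9K+3-12K^2\big)\mu\leq c_j-\tau.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma-good}]
Let $\gamma$ be a piece of level $j$ whose cost exceeds the minimum by less than $\tau$. By Claim \ref{claim-levels}(b) and (c), either $j=N$, or $j$ is a break and $\lambda<\alpha_{j+1}$. Since $\lambda\geq\alpha_2$, we have $j\geq2$, so we can write $\gamma=(h,R,S)$. Comparing $c_\gamma$ with (\ref{eq-compare}) shows that $\sigma(R)\leq4\sigma_j$.

We first show that $R$ contains a pair of depth $\lambda$ with opposite signs, as well as a set $R'$ of size $h$ with $D(R')\leq\sigma_h$. This is clear if $j=N$. Otherwise $D(R)\leq4\sigma_j<\alpha_{j+1}$, so $R$ contains exactly one element of each $j$-cluster. Map each index to the element of $R$ in its cluster. This preserves signs, because $\lambda<\alpha_{j+1}$. By (\ref{eq-ultra}), it also preserves all depths less than $\alpha_{j+1}$. As $\lambda$ and $\sigma_h$ are less than $\alpha_{j+1}$, we can take the images of a pair attaining $\lambda$ and of a set attaining $\sigma_h$.

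Next, we bound $\sigma_j$ in terms of $\sigma_{h+1}$. If $t\geq2$, two applications of (\ref{eq-compare}) give
\[F_h+K^t\Theta_j+\chi_j\leq c_\gamma<c_j+\tau\leq F_h+4K\Theta_{h+1}+(3K^{t-1}+1)\Theta_j+\chi_j.\]
Hence $K^t\Theta_j\leq8K\Theta_{h+1}$, which is trivially true for $t=1$ as well. In other words,
\[\sigma_j\leq8(12KN)^{t-1}\sigma_{h+1}.\]

By Claim \ref{claim-basic}(e), there is a piece $(h,R,S')$ with $B(R,S')\leq N\sigma_h\leq\sigma_{h+1}/K$. Its cost is greater than $c_\gamma-\tau$, so
\[K^t(KN)^{t-1}\big(B(R,S)-B(R,S')\big)\leq q_{S'}+\tau\leq2C_0^{2t}\sigma(R)\leq64C_0^{2t}(12KN)^{t-1}\sigma_{h+1}.\]
Recalling that $K=300C_0^2$, we obtain
\[B(R,S)\leq\Big(\frac1K+\frac{16}3\cdot25^{-t}\Big)\sigma_{h+1}<\frac{\sigma_{h+1}}3.\]

Suppose now that $v$ is constant on $S$. Then the pair in $R$ of depth $\lambda$ with opposite signs is not contained in $S$. So $\lambda\leq B(R,S)<\sigma_{h+1}/3$. If $h$ is not a break, then Claim \ref{claim-levels}(a) and (b) give $c_{h+1}\leq F_{h+1}-\tau\leq F_h-\tau$. If $h$ is a break, then $\lambda<\alpha_{h+1}$. As $\lambda$ is one of $\alpha_2,\dots,\alpha_N$, this forces $h\geq2$ and $\lambda\leq\alpha_h\leq\sigma_h$, so $c_h\leq F_h-\tau$ by Claim \ref{claim-levels}(a). In both cases, some piece has cost at most $F_h-\tau\leq c_\gamma-\tau$. This contradicts the choice of $\gamma$, so $\gamma$ is good for $v$.
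\end{proof}

\section{Concluding remarks}

\subsection{Exact values}

Our results do not give an exact formula for $d(n,k)$. We do not know $\eps_n$ for any $n\geq4$, nor whether $(n!\,\eps_n)^{1/n}$ converges. We have not tried to optimize either constant in Theorem \ref{thm-eps}. We also do not claim that the error term in Theorem \ref{thm-all} is best possible. A natural test case is to fix $r\geq2$ and ask whether the least $k$ with $d(n,k)\leq n+2k-3-r$ grows only polynomially in $n$.

\subsection{Vanishing at the origin, and other fields}

In the range of Theorem \ref{thm-known}, the minimum degree does not change if $P$ is allowed to vanish at the origin with multiplicity up to $k-2$ (see \cite{SW,HWW}). For large $k$, the situation is different. Counting parameters produces non-zero polynomials of degree at most $(2-2^{1-n}/n+o(1))k$ with multiplicity at least $k$ at all vertices other than the origin. By Theorem \ref{thm-eps}, when $n$ is large, all of them vanish at the origin.

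The proof of Corollary \ref{coro-lower} works over every field of characteristic different from $2$. In characteristic $2$ the corollary is false for large $n$. Indeed, the product of the $2^n-1$ polynomials $1+\sum_{i\in I}x_i$ with $\emptyset\neq I\su[n]$ has multiplicity $2^{n-1}$ at every non-zero point of $\{0,1\}^n$. Our construction is analytic, and it would be interesting to find an algebraic version that works in every odd characteristic.

\end{document}
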